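\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}
\title[Generators and relations for $K(Q(n))$]{Generators and Relations for Grothendieck Rings of Queer Supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

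\begin{abstract}
We give generators and relations for the Grothendieck ring of finite-dimensional modules over the queer supergroup $Q(n)$, for every $n$ and over an algebraically closed field of any characteristic $p\ne2$. The coefficients are integers, and a module is not identified with its parity shift. For $p=0$ the ring is the even part of a ring defined by quadratic and Pfaffian relations, none of which can be omitted. For $p>2$ we obtain an explicit finite presentation.
\end{abstract}
\maketitle

\section{Introduction}

The Grothendieck ring $K(G)$ of an algebraic supergroup $G$ has the classes of the simple modules as a $\Z$-basis, and its product records the composition factors of tensor products. It contains the class $\pi$ of the odd trivial module, and setting $\pi=1$ gives the ring of characters $J(G)$. For $GL(n)$ the ring of characters has two familiar descriptions: it consists of the symmetric Laurent polynomials, and it is the ring $\Z[e_1,\dots,e_{n-1},e_n^{\pm1}]$. Reif \cite[Thm.~1]{R} found the analogue of the first description for the complex supergroup $Q(n)$:
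\begin{equation}\label{reif}
J(Q(n))\otimes\Q=\bigl\{f\in\Q[x_1^{\pm1},\dots,x_n^{\pm1}]^{S_n}: f|_{x_1=-x_2=t}\text{ does not depend on }t\bigr\}.
\end{equation}

In this paper we find the analogue of the second. We do so for the whole ring $K(Q(n))$, with integer coefficients, over an algebraically closed field of any characteristic $p\neq2$. The answer is simplest when $K(Q(n))$ is written as the even part of a $\Z/2$-graded algebra over the commutative ring
\[
R=\Z[\pi,\sigma]/(\pi^2-1,\ \pi\sigma-\sigma,\ \sigma^2-1-\pi),\qquad \pi\text{ even},\quad\sigma\text{ odd}.
\]
Write $\eps_m\in\{0,1\}$ for the residue of $m$ modulo $2$. Let $T$ be the $R$-algebra with odd generators $s_a$, $a\in\Z\setminus\{0\}$, and relations $s_as_b=\pi s_bs_a$. Put $s_0=\eps_n\sigma$. For integers $a_1,\dots,a_k$ we define the \emph{Pfaffian} $\pf{a_1,\dots,a_k}\in T$. The empty Pfaffian is $1$, and $\pf a=s_a$. For $k=2$ it is determined by
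\begin{equation}\label{two}
\pf{a,0}=(1-\eps_n)\sigma s_a,\qquad \pf{a,b}+\pi\pf{a+1,b-1}=s_as_b-s_{a+1}s_{b-1},
\end{equation}
and for $k\ge3$ by
\begin{equation}\label{laplace}
\pf{a_1,\dots,a_k}=\begin{cases}
\sum_{j=2}^k(-\pi)^j\pf{a_1,a_j}\pf{a_2,\dots,\widehat{a_j},\dots,a_k},&k\text{ even},\\[3pt]
\sum_{j=1}^k(-\pi)^{j-1}s_{a_j}\pf{a_1,\dots,\widehat{a_j},\dots,a_k},&k\text{ odd}.
\end{cases}
\end{equation}

\begin{thm}\label{thm0}
Let $p=0$. Then $K(Q(n))$ is isomorphic to the even part of the quotient of $T$ by the relations
\[
\pf{a,a}=0\quad(a\neq0),\qquad \pf{a_1,\dots,a_{n+1}}=0\quad(a_1>\dots>a_{n+1},\ \text{all }a_i\ne0).
\]
None of these relations, and none of the generators $s_a$ of the quotient, can be omitted.
\end{thm}

For $p>2$ there are additional generators, which come from the Frobenius morphism. Let $B=R[e_1,\dots,e_{n-1},e_n^{\pm1}]$, with the $e_j$ even and $e_0=1$. Let $T_p$ be the $B$-algebra with odd generators $s_1,\dots,s_{pn-1}$ and relations $s_as_b=\pi s_bs_a$. Put $s_0=\eps_n\sigma$, and define the remaining $s_a$ by
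\begin{equation}\label{rec}
\sum_{j=0}^n(-1)^je_js_{a-pj}=0\qquad(a\in\Z).
\end{equation}
This gives a homomorphism $T\to T_p$, so the Pfaffians are defined in $T_p$. Finally, the coefficient of $u^{pm}$ in
$\prod_{\zeta\in\mathbb C,\,\zeta^p=1}\bigl(1+\sum_{a>0}q_a\zeta^au^a\bigr)$
is an integer polynomial in the indeterminates $q_a$. For $m\geq 1$, let $\psi_m$ be obtained from it by replacing each monomial $q_{a_1}\cdots q_{a_l}$ with $\sigma^{l-1}s_{a_1}\cdots s_{a_l}$.

\begin{thm}\label{thmp}
Let $p>2$. Then $K(Q(n))$ is isomorphic to the even part of the quotient of $T_p$ by the following finitely many relations:
\begin{enumerate}
\item[(a)] $\pf{a,a}=0$ for $0<a<pn$;
\item[(b)] $\pi s_{pm}=s_{pm}$ and $\sum_{j=0}^{m-1}(-1)^je_j\psi_{m-j}=\eps_m\sigma e_m$ for $1\le m\le n$;
\item[(c)] for $2\le k\le n+1$ and $pn>a_1>\dots>a_k\ge0$,
\[
\sum_{\substack{j,\beta_1,\dots,\beta_k\ge0\\ j+\beta_1+\dots+\beta_k=n+1-k}}(-1)^je_j\,\pf{a_1+p\beta_1,\dots,a_k+p\beta_k}=0 .
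\]
\end{enumerate}
\end{thm}

In both theorems $\sigma s_a$, $a>0$, is the class of the $a$-th symmetric power of the natural module. The element $e_j$ is the class of the Frobenius twist of the $j$-th fundamental module of $GL(n)$. We do not claim that the presentation in Theorem~\ref{thmp} is minimal. In Section~\ref{sec:comm} we rewrite both theorems as presentations of the commutative ring $K(Q(n))$ itself, and show that for even $n$ the ring \eqref{reif} is a Hankel determinantal ring.

Descriptions by invariance conditions, such as \eqref{reif}, go back to Sergeev and Veselov \cite{SV}. For queer type and $p=0$, integral versions are given by Reif \cite[Prop.~3]{R} and Gorelik \cite{G}. Gorelik, Serganova and Sherman \cite{GSS} showed that for $p=0$ the quotient by $\pi=-1$ becomes the even part of a truncated exterior algebra after extension of scalars. This is also what Theorem~\ref{thm0} gives at $\sigma=0$. The closest earlier presentations that we know are those of Sergeev \cite{S} for the supercharacter ring of the complex supergroup $GL(m|n)$. From that paper we take the idea of combining the expansions of a generating function at $0$ and at $\infty$ into one sequence. For positive indices and $\pi=1$, the quadratic relations and the Pfaffians are those of Schur's $Q$-functions \cite[III.8]{M}. Graded representation rings appear in \cite{L}, and the adjunction of $\sqrt2$ in \cite{SS}.

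We first embed $K(Q(n))$ in a graded ring $\cK$ which is free over $R$. This preliminary step adapts arguments of \cite{R,G,GSS}. Freeness allows us to test a presentation separately at $\pi=1$ and at $\sigma=0$. For $p=0$ we show that the Pfaffians form a basis. For $p>2$ the Pfaffians satisfy linear relations over $B$. We determine these at $\sigma=0$ by a direct computation, and at $\pi=1$, after inverting $2$, by means of evaluation maps. A finiteness argument then gives the result over $\Z$.

\section{The queer supergroup and its finite-dimensional representations}

\subsection{Preliminaries}
Let $G=Q(n)$, $n\ge1$, over an algebraically closed field of characteristic $p\ne2$. Its Lie superalgebra consists of the block matrices $\left[\begin{smallmatrix}X&X'\\X'&X\end{smallmatrix}\right]$, and its even subgroup is $GL(n)$. Modules are finite-dimensional and morphisms are even. The weight lattice $\Z^n$ carries the dominance order. For $\lambda\in\Z^n$ put
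\[
I(\lambda)=\{i: p\nmid\lambda_i\},\qquad h(\lambda)=|I(\lambda)|.
\]
When $p=0$, the condition $p\mid a$ means $a=0$.

The ring $R$ has the $\Z$-basis $1,\pi,\sigma$. For an $R$-module $M$ put
\[
M^+=M/(1-\pi)M,\qquad M^-=M/\sigma M,
\]
and write $f^\pm$ for the images of $f\in M$. Thus $R^+=\Z[\sqrt2]$ with $\sigma=\sqrt2$, and $R^-=\Z$ with $\pi=-1$. Since $\sigma(1-\pi)=0$,
\begin{equation}\label{pm}
M^+=M^-=0\quad\text{implies}\quad M=0.
\end{equation}
If $M$ is free, then $f$ is determined by the pair $(f^+,f^-)$. In that case the $\pi$-invariant elements are those of $\sigma M$, and each of them is determined by $f^+$ alone.

\subsection{Modules over the Cartan subgroup}
Let $H=Q(1)^n\subset G$. An $H$-module is a $\Z^n$-graded superspace with pairwise anticommuting odd operators $c_1,\dots,c_n$ which preserve the grading and satisfy $c_i^2=\lambda_i$ in weight $\lambda$. Up to the parity shift $\Pi$ there is one simple module $C(\lambda)$ of weight $\lambda$. It has dimension $2^{\lceil h(\lambda)/2\rceil}$, it is killed by $c_i$ for $i\notin I(\lambda)$, and $C(\lambda)\cong\Pi C(\lambda)$ exactly when $h(\lambda)$ is odd \cite[\S6]{BK}.

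Fix a square root of each element of the prime field. For even $h=h(\lambda)$ the operator
\[
\gamma_\lambda=(\sqrt{-1})^{h/2}\prod_{i\in I(\lambda)}c_i/\sqrt{\lambda_i},
\]
with the factors in increasing order, squares to $1$ and anticommutes with the $c_i$ on $C(\lambda)$. Hence it is the parity operator up to sign. We choose the parity of $C(\lambda)$ so that $\gamma_\lambda=1$ on the even part.

Let $\cH$ be the free $R$-module with basis $z^\lambda$, $\lambda\in\Z^n$, where $z^\lambda$ has the parity of $h(\lambda)$. Define
\[
z^\lambda z^\mu=\pi^{\#\{(i,j)\in I(\lambda)\times I(\mu)\,:\,i>j\}}\;\sigma^{h(\lambda)+h(\mu)-h(\lambda+\mu)}\,z^{\lambda+\mu}.
\]
Let $w\in S_n$ send $z^\lambda$ to $\pi^lz^{w\lambda}$, where $l$ is the number of inversions of $w$ on $I(\lambda)$. The map $z^\lambda\mapsto2^{h(\lambda)/2}x^\lambda$ identifies $\cH^+$ with a subring of $\Z[\sqrt2][x_1^{\pm1},\dots,x_n^{\pm1}]$. In $\cH^-$ the product $z^\lambda z^\mu$ is zero if $I(\lambda)$ meets $I(\mu)$, and otherwise it obeys the sign rule of an exterior algebra. These two descriptions show that $\cH$ is an associative graded ring on which $S_n$ acts by automorphisms. They also show that its even elements are central and that $fg=\pi gf$ for odd $f,g$.

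\begin{lem}[cf.\ \cite{GSS} for $p=0$]\label{cartan}
There is an $S_n$-equivariant isomorphism of $\Z[\pi]$-algebras $K(H)\to\cH_{\bar0}$ which sends $[C(\lambda)]$ to $z^\lambda$ for even $h(\lambda)$ and to $\sigma z^\lambda$ for odd $h(\lambda)$. Under it, $[M]^+=\ch M$.
\end{lem}

\begin{proof}
The formulas define a $\Z[\pi]$-linear bijection which preserves characters. It is equivariant because the factors of $\gamma_\lambda$ anticommute. We compare $M=C(\lambda)\otimes C(\mu)$ with the corresponding product in $\cH$.

Suppose that $I(\lambda)$ and $I(\mu)$ are disjoint and of even size. Then $M$ is simple by dimension, and its parity operator is $\gamma_\lambda\gamma_\mu$. Reordering the factors to obtain $\gamma_{\lambda+\mu}$ gives the required power of $\pi$.

In all other cases the product in $\cH$ lies in $\sigma\cH$, so it suffices to show that $[M]$ is $\pi$-invariant. This is clear if $h(\lambda)$ or $h(\mu)$ is odd. If $i\in I(\lambda)\cap I(\mu)$, the odd operator $\partial=\mu_i(c_i\otimes1)-\lambda_i(1\otimes c_i)$ anticommutes with the action of every $c_j$ on $M$, and $\partial^2$ is a scalar. If $\partial^2\ne0$, then $M\cong\Pi M$. If $\partial^2=0$, then $\ker\partial=\operatorname{im}\partial$, since the anticommutator of $\partial$ and $c_i\otimes1$ is $2\lambda_i\mu_i\ne0$. Then $[M]=(1+\pi)[\ker\partial]$.
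\end{proof}

\subsection{Finite-dimensional modules and their classes}
Let $X^+$ be the set of weights $\lambda_1\ge\dots\ge\lambda_n$ such that $\lambda_i=\lambda_{i+1}$ implies $p\mid\lambda_i$. We use the following classification, due to Penkov \cite{P} for $p=0$ and to Brundan and Kleshchev \cite[\S6]{BK} for $p>2$. Up to $\Pi$, the simple $G$-modules are the modules $L(\lambda)$, $\lambda\in X^+$. All weights of $L(\lambda)$ are $\le\lambda$, its $\lambda$-weight space is $C(\lambda)$, and $L(\lambda)\cong\Pi L(\lambda)$ exactly when $h(\lambda)$ is odd.

Define a graded $R$-subalgebra of $\cH$ by
\[
\cK=\bigl\{f\in\cH^{S_n}: f^+|_{x_1=-x_2=t}\text{ involves only powers }t^m\text{ with }p\mid m\bigr\}.
\]
The condition is empty for $n=1$.

\begin{prop}\label{basis}
For each $\lambda\in X^+$ there is an element $b_\lambda\in\cK$ of the form $z^\lambda+\sum_{\mu<\lambda}\alpha_\mu z^\mu$. Any such family is an $R$-basis of $\cK$; in particular $\cK^\pm$ embeds in $\cH^\pm$. Restriction to $H$ is an isomorphism $K(G)\to\cK_{\bar0}$.
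\end{prop}

\begin{proof}
The class of a $G$-module $M$ is invariant under the permutation matrices. The two odd root vectors in positions $(1,2)$ and $(2,1)$ square to zero, and their anticommutator acts on $M_\mu$ as $\mu_1+\mu_2$. Fix $\mu_3,\dots,\mu_n$ and $m=\mu_1+\mu_2$ with $p\nmid m$. The first root vector makes the corresponding weight spaces an exact complex, so $\sum(-1)^{\mu_2}\dim M_\mu=0$. Thus $[M]\in\cK$.

For even $h(\lambda)$ take $b_\lambda=[L(\lambda)]$. For odd $h(\lambda)$, the module $L(\lambda)$ has an odd automorphism $c_{n+1}$ which supercommutes with $G$, and we may assume $c_{n+1}^2=1$. So $L(\lambda)$ is a module over $Q(1)^{n+1}$, on which the last factor has weight $1$. By Lemma~\ref{cartan} in rank $n+1$, its class is $\sum_\mu\alpha_\mu z^{(\mu,1)}$, with $\alpha_\lambda\in\{1,\pi\}$ by dimension. Put $b_\lambda=\alpha_\lambda\sum_\mu\alpha_\mu z^\mu$. This element is odd and $S_n$-invariant, and $\sqrt2\,b_\lambda^+=\ch L(\lambda)$. Hence $b_\lambda\in\cK$ and $[L(\lambda)]=\sigma b_\lambda$.

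Now let $0\ne f\in\cK$, and let $\alpha z^\lambda$ be a nonzero term of $f$ with $\lambda$ maximal. By symmetry $\lambda$ is dominant. Suppose that $\lambda_i=\lambda_{i+1}=a$ with $p\nmid a$. Invariance gives $\pi\alpha=\alpha$, so $\alpha^+\ne0$. Replacing these two entries by $a+j,a-j$ with $j\neq0$ gives a weight conjugate to one above $\lambda$, and such a weight does not occur in $f$. So $t^{2a}$ occurs in $f^+|_{x_i=-x_{i+1}=t}$, a contradiction. Therefore $\lambda\in X^+$, and we can replace $f$ by $f-\alpha b_\lambda$. Only finitely many dominant weights lie below a given one, so the process ends. Thus the $b_\lambda$ span $\cK$. They are independent by triangularity, and so are their images in $\cH^\pm$.

For the family constructed above, $\cK_{\bar0}$ has the $\Z$-basis consisting of $b_\lambda,\pi b_\lambda$ for even $h(\lambda)$ and $\sigma b_\lambda$ for odd $h(\lambda)$. These are the classes of the simple modules.
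\end{proof}

\subsection{The Pfaffians}
For $a\in\Z$ put
\[
P_a=\sum_{i=1}^nw_ix_i^a,\qquad w_i=\prod_{j\ne i}\frac{x_i+x_j}{x_i-x_j}.
\]
The partial fraction decomposition
\[
F(u):=\prod_{i=1}^n\frac{1+x_iu}{1-x_iu}=(-1)^n+\sum_{i=1}^n\frac{2w_i}{1-x_iu}
\]
shows that $P_0=\eps_n$, and that the expansions of $F$ at $0$ and $\infty$ are
\begin{equation}\label{expand}
1+2\sum_{a>0}P_au^a\qquad\text{and}\qquad(-1)^n-2\sum_{a<0}P_au^a .
\end{equation}
In particular $P_a$ is unchanged when a pair of variables $t,-t$ is deleted.

Let $\ell(\mu)$ be the number of nonzero entries of $\mu$. Define a homomorphism of graded $R$-algebras $\varphi:T\to\cK$ by
\[
\varphi(s_a)=\sum_{\mu}\sigma^{2\ell(\mu)-h(\mu)-1}z^\mu,\qquad
\varphi(s_{-a})=(-\pi)^{n-1}\sum_{\mu}\sigma^{2\ell(\mu)-h(\mu)-1}z^{-\mu}\qquad(a>0),
\]
where $\mu$ runs over the elements of $\Z_{\ge0}^n$ with sum $a$. These elements lie in $\cK$, because for all $a\in\Z$
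\[
\varphi(s_a)^+=\sqrt2\,P_a,\qquad
\varphi(s_a)^-=\theta_a:=\begin{cases}\sum_iz_i^{(a)},&p\nmid a,\\0,&p\mid a.\end{cases}
\]
Here $z_i^{(a)}=z^{(0,\dots,a,\dots,0)}$, with $a$ in position $i$. For $a>0$ the $a$-th symmetric power of the natural module has a $\pi$-invariant class and character $2P_a$, so its class is $\varphi(\sigma s_a)$.

Let $\Pf_k:\Z[y_1^{\pm1},\dots,y_k^{\pm1}]\to T$ be the linear map $y_1^{a_1}\cdots y_k^{a_k}\mapsto\pf{a_1,\dots,a_k}$. For a Laurent polynomial $f$ in $k$ variables put
\[
\Phi_k(f)=\sum_{i_1,\dots,i_k\text{ distinct}}f(x_{i_1},\dots,x_{i_k})\prod_{r=1}^k\ \prod_{j\notin\{i_1,\dots,i_r\}}\frac{x_{i_r}+x_j}{x_{i_r}-x_j}.
\]
This is zero for $k>n$. Summing over the last index first, we get
\begin{equation}\label{last}
\Phi_{k+1}(fy_{k+1}^a)=\Phi_k(fP'_a),\qquad\text{and in particular}\qquad\Phi_{k+1}(f)=\eps_{n-k}\Phi_k(f).
\end{equation}
In each summand, $P'_a$ denotes $P_a$ in the $n-k$ variables other than $x_{i_1},\dots,x_{i_k}$.

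\begin{lem}\label{values}
We have $\varphi(\Pf_kf)^+=2^{k/2}\Phi_k(f)$. In $T^-$ we have $\pf{a_1,\dots,a_k}=s_{a_1}\cdots s_{a_k}$.
\end{lem}

\begin{proof}
Let $d(y_1,\dots,y_k)=\prod_{r<s}(y_s-y_r)/(y_s+y_r)$. Then
\[
\Phi_k(f)=\sum_{i_1,\dots,i_k}w_{i_1}\cdots w_{i_k}\,(fd)(x_{i_1},\dots,x_{i_k}),
\]
where the indices need no longer be distinct. It follows that
\[
\Phi_2\bigl((y_1+y_2)y_1^ay_2^{b-1}\bigr)=P_aP_b-P_{a+1}P_{b-1}.
\]
Also $\Phi_2(y_1^a)=(1-\eps_n)P_a$ by \eqref{last}. This proves the first claim for $k\le2$. By Schur's identity \cite[III.8]{M}, $d(y_1,\dots,y_k)$ is the usual Pfaffian of the matrix $(d(y_r,y_s))$, bordered by a last column of $1$'s when $k$ is odd. Expanding it along the first row, or along the border, gives \eqref{laplace} with $\pi=1$. The first claim follows by induction.

In $T^-$ we have $s_0=0$ and $-\pi=1$, so $s_as_b$ satisfies \eqref{two}. Each sum in \eqref{laplace} then has an odd number of terms, alternately equal to $s_{a_1}\cdots s_{a_k}$ and to its negative.
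\end{proof}

Since $\Phi_k$ is antisymmetric and $\theta_a^2=0$, the map $\varphi$ factors through
\[
U=T/\bigl(\pf{a,a}:a\ne0\bigr).
\]
The algebra $U$ and its Pfaffians depend only on the parity of $n$, and not on $p$.

\section{The Grothendieck ring in characteristic zero}

In this section $p=0$. We call $\pf{a_1,\dots,a_k}$ \emph{standard} if $a_1>\dots>a_k$ and all $a_i$ are nonzero.

\begin{example}\label{ex}
Solving \eqref{two} gives, for $a>0$,
\begin{align*}
\pf{a,a}&=s_a^2+\sigma^2\sum_{0<j<a}(-1)^js_{a+j}s_{a-j}+(-1)^a\sigma s_{2a},\\
\pf{-a,-a}&=-\pi s_{-a}^2-\sigma^2\sum_{0<j<a}(-1)^js_{-a-j}s_{-a+j}+(-1)^{n+a}\sigma s_{-2a}.
\end{align*}
The first relation is $s_1^2=\sigma s_2$. Multiplied by $\sigma^2$, it says that $[V\otimes V]=2[S^2V]$ for the natural module $V$. For $Q(2)$ the remaining relations of Theorem~\ref{thm0} are
\[
s_a\pf{b,c}-\pi s_b\pf{a,c}+s_c\pf{a,b}=0.
\]
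\end{example}

\subsection{A basis of Pfaffians}

\begin{prop}\label{stable}
The images of the standard Pfaffians of length at most $n$ form an $R$-basis of $\cK$. The standard Pfaffians of all lengths form an $R$-basis of $U$.
\end{prop}

\begin{proof}
Let $\lambda\in X^+$ have the nonzero entries $a_1>\dots>a_k$. By \cite[III, (2.2)]{M}, $\Phi_k(y_1^{a_1}\cdots y_k^{a_k})$ is, up to sign, the Hall--Littlewood polynomial
\[
P_\lambda(x;-1)=\sum_{w\in S_n/S_\lambda}w\Bigl(x^\lambda\prod_{\lambda_i>\lambda_j}\frac{x_i+x_j}{x_i-x_j}\Bigr).
\]
This is $x^\lambda$ plus lower terms \cite[III, (2.6)]{M}; negative entries are handled by multiplying by a power of $x_1\cdots x_n$. The product $\theta_{a_1}\cdots\theta_{a_k}$ is a signed sum over the orbit of $\lambda$, in which $z^\lambda$ has coefficient $1$. By Lemma~\ref{values}, the leading term of $\varphi\pf{a_1,\dots,a_k}$ is therefore $z^\lambda$ or $-\pi z^\lambda$. Proposition~\ref{basis} gives the first claim.

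Let $U_{\le d}$ be the $R$-span of the monomials $s_{a_1}\cdots s_{a_k}$ with $\sum|a_i|\le d$. By \eqref{two} and \eqref{laplace} it contains the Pfaffians with $\sum|a_i|\le d$. The relations in Example~\ref{ex} express a monomial with a repeated factor through monomials with the same $\sum|a_i|$ and larger $\sum a_i^2$. As $\sum a_i^2\le d^2$, the module $U_{\le d}$ is spanned by the monomials with strictly decreasing nonzero indices and $\sum|a_i|\le d$. Let $r_d$ be their number.

Now apply $\varphi$ in a rank $N\ge d$ with $N\equiv n\pmod2$. It maps $U_{\le d}$ into the module $\cK_{\le d}$ of elements supported on weights with $\sum|\mu_i|\le d$. By the first paragraph and the subtraction process in Proposition~\ref{basis}, $\cK_{\le d}$ is free on the images of the $r_d$ standard Pfaffians with $\sum|a_i|\le d$. A surjection from a module with $r_d$ generators onto a free module of rank $r_d$ is bijective. So these Pfaffians form a basis of $U_{\le d}$.
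\end{proof}

\begin{lem}\label{rules}
The following hold in each of the rings $U^+$ and $U^-$.
\begin{enumerate}
\item[(i)] The Pfaffian changes sign when two entries are exchanged, and vanishes when two entries are equal.
\item[(ii)] For each $k\geq 0$ and $a\in\Z$ there are finitely many $u_j\in U^\pm$ and $g_j\in\Z[y_1^{\pm1},\dots,y_k^{\pm1}]$ such that
$\Pf_{k+1}(fy_{k+1}^a)=\sum_j\Pf_k(fg_j)\,u_j$ for all $f\in\Z[y_1^{\pm1},\dots,y_k^{\pm1}]$.
\item[(iii)] $\pf{a_1,\dots,a_n,0}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{values}, $U^-$ is the exterior algebra on the $s_a$, $a\neq 0$, and the claims are clear there. By Proposition~\ref{stable}, an identity in $U^+$ may be checked after applying $\varphi$ in all large ranks $N\equiv n\pmod 2$. Then (i) is the antisymmetry of $\Phi_k$, and (iii) follows from \eqref{last} because $\eps_{N-n}=0$.

For (ii), deleting the variables $y_1,\dots,y_k$ multiplies $F(u)$ by $\prod_r(1-y_ru)/(1+y_ru)$. Both expansions of this factor have constant term $\pm1$ and all other coefficients in $2\Z[y_1^{\pm1},\dots,y_k^{\pm1}]$. By \eqref{expand}, $P'_a$ is therefore a finite sum $g+\sum_{b\ne0}g_bP_b$, where the integer Laurent polynomials $g,g_b$ in $y_1,\dots,y_k$ do not depend on $N$. This also holds for $P'_0=\eps_{n-k}$. Now \eqref{last} gives
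\[
\Pf_{k+1}(fy_{k+1}^a)=\sqrt2\,\Pf_k(fg)+\sum_b\Pf_k(fg_b)\,s_b.\qedhere
\]
\end{proof}

\subsection{The Grothendieck ring}

\begin{proof}[Proof of Theorem \ref{thm0}]
Let $A$ be the quotient of $T$ in the theorem. By Lemma~\ref{values}, $\varphi$ kills the Pfaffians of length $n+1$, so it induces a map $A\to\cK$. By Lemma~\ref{rules}(i) and (iii), the map $\Pf_{n+1}$ is identically zero in $A^+$ and in $A^-$. By (ii), so is $\Pf_k$ for every $k>n$.

Let $A'\subset A$ be the span of the standard Pfaffians of length at most $n$. Proposition~\ref{stable} now gives $(A/A')^\pm=0$, so $A=A'$ by \eqref{pm}. These Pfaffians map to a basis of $\cK$. Hence $A\cong\cK$, and $A_{\bar0}\cong K(G)$ by Proposition~\ref{basis}.

Finally, $T/(\sigma,2)$ is the polynomial ring over $\mathbb F_2$ in the $s_a$. In it, the relations become the squares $s_a^2$ and the squarefree monomials of degree $n+1$. None of these monomials divides another, and none has degree $1$. So no relation and no generator can be omitted.
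\end{proof}

\begin{cor}
For $p=0$ and $n\ge2$, the ring $K(Q(n))$ is not finitely generated.
\end{cor}

\begin{proof}
Setting $\sigma=0$ and killing all products of more than two $s_a$ maps it onto the ring $\Z\oplus\bigoplus_{a>b}\Z s_as_b$. Here the second summand is an ideal of square zero and infinite rank.
\end{proof}

\section{The Grothendieck ring in odd characteristic}

Now let $p>2$, and let $A$ be the quotient of $T_p$ in Theorem~\ref{thmp}. Put $\Lambda=\Z[e_1,\dots,e_{n-1},e_n^{\pm1}]$ and extend $\Pf_k$ linearly over $\Lambda$. Define polynomials $D_{k,m}$, symmetric in $y_1,\dots,y_k$, by
\begin{equation}\label{D}
e(u):=\sum_{j=0}^n(-1)^je_ju^j=\prod_{i=1}^k(1-y_i^pu)\cdot\sum_{m\ge0}D_{k,m}u^m .
\end{equation}
Relation (c) reads $\Pf_k(y_1^{a_1}\cdots y_k^{a_k}D_{k,n+1-k})=0$, and \eqref{rec} is the same equation for $k=1$. Note that $\psi_m\equiv ps_{pm}$ modulo $\sigma$. At $\pi=1$, the second family in (b), multiplied by $\sqrt2$, reads
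\begin{equation}\label{frob}
e(u)\Bigl(1+\sqrt2\sum_{m>0}\psi_mu^m\Bigr)\equiv e(-u)\pmod{u^{n+1}}.
\end{equation}

\subsection{The relations}

\begin{lem}
There is a homomorphism $\varphi:A\to\cK$ which agrees with the earlier map $\varphi$ on every $s_a$ and sends $e_j$ to the $j$-th elementary symmetric polynomial in $z_1^{(p)},\dots,z_n^{(p)}$.
\end{lem}

\begin{proof}
We check \eqref{rec}, (b) and (c) in $\cH^+$ and in $\cH^-$; relation (a) is already known. By Lemma~\ref{values}, the image of a Pfaffian in either ring is a sum over distinct indices $i_1,\dots,i_k$. Adding $p$ to the $r$-th entry multiplies each summand by $z_{i_r}^{(p)}$. So the factor $D_{k,m}$ multiplies each summand, up to sign, by the $m$-th elementary symmetric polynomial in the other $n-k$ elements $z_j^{(p)}$. This is zero for $m=n+1-k$, which proves \eqref{rec} and (c).

In $\cH^-$ all terms of (b) vanish, since $\theta_{pm}=0$. In $\cH^+$ the first family in (b) is trivial. Computing $\prod_\zeta F(\zeta u)$ factor by factor gives
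\begin{equation}\label{norm}
1+\sqrt2\sum_{m>0}\varphi(\psi_m)^+u^m=\prod_{i=1}^n\frac{1+x_i^pu}{1-x_i^pu},
\end{equation}
and \eqref{frob} follows.
\end{proof}

\begin{lem}\label{derived}
In $A^+$ and in $A^-$ we have $\pf{a,a}=0$ for all $a$, so that $A^\pm$ is a quotient of $U^\pm\otimes\Lambda$. In both rings $\Pf_k=0$ for $k>n$, and
\begin{equation}\label{CH}
\Pf_k(fD_{k,m})=0\qquad\text{for all }f\text{ and all }m>n-k.
\end{equation}
Moreover, $A$ is a finitely generated $B$-module.
\end{lem}

\begin{proof}
In $A^-$ every $s_a$ is a $\Lambda$-linear combination of anticommuting elements of square zero, so $\pf{a,a}=s_a^2=0$.

Put $\chi(y)=\sum_j(-1)^je_jy^{p(n-j)}$. By \eqref{rec}, $\Pf_1$ kills the multiples of $\chi$. In the commutative ring $A^+$, the elements $\nu(a,b)=\Pf_2(\chi(y_1)y_1^ay_2^b)$ satisfy $\nu(a,0)=0$ and $\nu(a,b)+\nu(a+1,b-1)=0$, by \eqref{two}. Hence they all vanish. By \eqref{two} again, $\Pf_2((y_1+y_2)g)=0$ for symmetric $g$. Write
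\[
\chi(y_1)\chi(y_2)=\omega(y_1y_2)+(y_1+y_2)g
\]
with $g$ symmetric. Since $\omega(-y^2)=\chi(y)\chi(-y)$, the polynomial $\omega$ has degree $pn$, and its leading and constant coefficients are units. The equations $\Pf_2((y_1y_2)^a\omega(y_1y_2))=0$ thus form a recurrence of order $pn$ for the sequence $\pf{a,a}$, which can be run in both directions. The sequence vanishes for $0\le a<pn$, by (a) and \eqref{two}. So it vanishes identically.

Lemma~\ref{rules} therefore applies in $A^\pm$. By parts (ii) and (i), $\Pf_k$ kills the multiples of each $\chi(y_i)$. Modulo these, every Laurent polynomial is a $\Lambda$-linear combination of monomials with exponents in $[0,pn)$. Relation (c) and part (i) now give \eqref{CH} for $m=n+1-k$, where $1\le k\le n+1$. In particular $\Pf_{n+1}=0$, and then $\Pf_k=0$ for all $k>n$ by (ii).

For larger $m$ we use induction on $k$ and then on $m$; the case $k=0$ is trivial. We have
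\[
D_{k,m}=D_{k-1,m}+y_k^pD_{k,m-1}.
\]
For $m>n+1-k$, the map $\Pf_k$ kills the multiples of the first term by (ii) and induction on $k$. It kills those of the second term by induction on $m$. This proves \eqref{CH}.

Since the Pfaffians span $U$, the rings $A^\pm$ are spanned over $B$ by the Pfaffians of length at most $n$ with entries in $[0,pn)$. By \eqref{pm}, so is $A$.
\end{proof}

\subsection{Reduction modulo $\sigma$}

\begin{prop}\label{minus}
The map $A^-\to\cK^-$ is an isomorphism.
\end{prop}

\begin{proof}
The ring $\cK^-$ embeds in $\cE=(\cH^-)^{S_n}$, so it suffices to show that $A^-\to\cE$ is bijective. Grade $\cE$ by giving $z^\lambda$ the degree $h(\lambda)$. Fix $k\le n$ and put
\[
M=\bigoplus_{p\nmid a}\Z y^a,\qquad \Lambda'=\Z[y_1^{\pm p},\dots,y_k^{\pm p}]^{S_k},\qquad\Lambda''=\Z[y_{k+1}^{\pm p},\dots,y_n^{\pm p}]^{S_{n-k}}.
\]
We identify $\bigwedge^kM$ with the antisymmetric tensors in $M^{\otimes k}$, which form a $\Lambda'$-module. An element of $\cE_k$ is determined by its terms with $I(\lambda)=\{1,\dots,k\}$. These are subject only to antisymmetry in the first $k$ positions and symmetry in the others. Thus $\cE_k\cong\bigwedge^kM\otimes\Lambda''$.

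In $A^-$, relation (b) gives $2s_{pm}=0$ and, by induction, $ps_{pm}=0$ for $1\le m\le n$. So these elements vanish, and by \eqref{rec} $s_a=0$ whenever $p\mid a$. Therefore $A^-$ is the sum of the images $A_k^-$ of the maps
\[
\textstyle\bigwedge^kM\otimes\Lambda\to A^-,\qquad (y^{a_1}\wedge\dots\wedge y^{a_k})\otimes g\mapsto s_{a_1}\cdots s_{a_k}\,g\qquad(0\le k\le n).
\]
By \eqref{CH}, the $k$-th map factors through
\[
\textstyle\bigwedge^kM\otimes_{\Lambda'}\Omega,\qquad\Omega=(\Lambda'\otimes\Lambda)/(D_{k,m}:m>n-k).
\]
By \eqref{D}, $D_{k,n-k}$ is invertible in $\Omega$, and $\Omega$ is generated over $\Lambda'$ by $D_{k,1},\dots,D_{k,n-k}$ and this inverse. The substitution $e_j\mapsto e_j(y_1^p,\dots,y_n^p)$ sends the $D_{k,m}$, up to sign, to the elementary symmetric polynomials in $y_{k+1}^p,\dots,y_n^p$. It is therefore an isomorphism $\Omega\to\Lambda'\otimes\Lambda''$.

The resulting isomorphism $\bigwedge^kM\otimes_{\Lambda'}\Omega\to\cE_k$ is the composite of the surjection onto $A_k^-$ with $\varphi$. Hence $A_k^-\to\cE_k$ is bijective for each $k$.
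\end{proof}

\subsection{The evaluation maps}
The next proof refines the use of the evaluation map and its kernel in \cite[Sec.~3]{R}.

\begin{prop}\label{plus}
The map $A^+[\frac12]\to\cK^+[\frac12]$ is an isomorphism.
\end{prop}

\begin{proof}
Let $O=\Z[\sqrt2,\frac12]$. Throughout the proof $k\equiv n\pmod2$. For $0\le k\le n$ write $n=k+2r$, and let $\ev_k$ be the substitution
\[
(x_{k+1},\dots,x_n)=(t_1,-t_1,\dots,t_r,-t_r).
\]
Put
\[
\Sigma_k=O[x_1^{\pm1},\dots,x_k^{\pm1}]^{S_k},\qquad W_k=\prod_{i<j\le k}(x_i+x_j)\cdot\Sigma_k,\qquad\Theta_k=\Z[t_1^{\pm2p},\dots,t_r^{\pm2p}]^{S_r}.
\]

\emph{Step 1: a filtration in characteristic zero.} Let $\cJ$ be the $O$-algebra of Laurent polynomials generated by the $P_a$. By the proof of Theorem~\ref{thm0}, it is the quotient of $U^+[\frac12]$ by the values of $\Pf_{n+1}$. So $A^+[\frac12]$ is a quotient of $\cJ\otimes\Lambda$, by Lemma~\ref{derived}. Let $\cJ_k$ be the $O$-span of the values of $\Phi_k,\Phi_{k+2},\dots$. Then $\cJ_{n+2}=0$, and $\cJ_{\eps_n}=\cJ$ by Proposition~\ref{stable} and \eqref{last}.

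The map $\ev_k$ sends $P_a$ to $P_a$ in $k$ variables. By Lemma~\ref{values}, it sends each $\Phi_l(f)$ to the same expression in $k$ variables. So it kills $\cJ_{k+2}$, and
\[
\ev_k\Phi_k(f)=\Alt(f)(x_1,\dots,x_k)\prod_{i<j\le k}\frac{x_i+x_j}{x_i-x_j},
\]
where $\Alt$ is the signed sum over $S_k$. As $\Phi_k(f)$ depends only on $\Alt(f)$, the map $\ev_k$ induces an isomorphism $\cJ_k/\cJ_{k+2}\to W_k$. By induction on $k$, $\cJ_{k+2}$ is the kernel of $\ev_k$ on $\cJ$. In particular the $\cJ_k$ are ideals, and $\cJ$ acts on $W_k$ through $\ev_k:\cJ\to\Sigma_k$.

\emph{Step 2: the layers of $A^+[\frac12]$.} Let $\mathcal F_k$ be the image of $\cJ_k\otimes\Lambda$ in $A^+[\frac12]$. We have a surjection
\begin{equation}\label{layer}
W_k\otimes\Lambda\longrightarrow \mathcal F_k/\mathcal F_{k+2}.
\end{equation}
Regard $D_{k,m}$ as an element of $\Sigma_k\otimes\Lambda$ by setting $y_i=x_i$. By \eqref{CH}, the kernel of \eqref{layer} contains $D_{k,m}(W_k\otimes\Lambda)$ for $m>2r$. By \eqref{frob}, \eqref{norm} and Step~1, it also contains $\rho\,(W_k\otimes\Lambda)$ whenever $\rho$ is the coefficient of $u^m$, $m\le n$, in
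\[
e(u)\prod_{i=1}^k\frac{1+x_i^pu}{1-x_i^pu}-e(-u)=\prod_{i=1}^k(1+x_i^pu)\cdot2\sum_{m\text{ odd}}D_{k,m}u^m .
\]
Hence the kernel contains $D_{k,m}(W_k\otimes\Lambda)$ for all odd $m$ as well. So \eqref{layer} factors through
\[
W_k\otimes_{\Sigma_k}\Omega',\qquad\Omega'=(\Sigma_k\otimes\Lambda)/(D_{k,m}:m\text{ odd or }m>2r).
\]
By \eqref{D}, $\Omega'$ is generated over $\Sigma_k$ by $D_{k,2},D_{k,4},\dots,D_{k,2r}$ and $D_{k,2r}^{-1}$. The map $\ev_k\varphi$ sends $\sum_mD_{k,m}u^m$ to $\prod_j(1-t_j^{2p}u^2)$, so it identifies $\Omega'$ with $\Sigma_k\otimes\Theta_k$. As in Proposition~\ref{minus}, we conclude that
\begin{equation}\label{iso}
\ev_k\varphi:\mathcal F_k/\mathcal F_{k+2}\longrightarrow W_k\otimes\Theta_k\quad\text{is bijective}.
\end{equation}
The filtration is finite, so $\varphi$ is injective on $A^+[\frac12]$.

\emph{Step 3: surjectivity.} Let $f\in\cK^+[\frac12]$. The polynomial $\ev_kf$ is symmetric in the $x_i$, symmetric in the $t_j$, and even in each $t_j$. The exponents of the $t_j$ are divisible by $p$. Thus $\ev_kf\in\Sigma_k\otimes\Theta_k$. If $k\le1$, this module equals $W_k\otimes\Theta_k$. If $k\ge2$ and $\ev_{k-2}f=0$, then $\ev_kf$ is divisible by every $x_i+x_j$ with $i<j\le k$, so again it lies in $W_k\otimes\Theta_k$. In both cases \eqref{iso} lets us subtract an element of $\varphi(\mathcal F_k)$ so that $\ev_kf=0$. We do this for $k=\eps_n,\eps_n+2,\dots,n$. Since $\ev_n$ is the identity, we reach $f=0$.
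\end{proof}

\subsection{The Grothendieck ring}

\begin{proof}[Proof of Theorem \ref{thmp}]
Let $C$ be a finitely generated $B$-module with $C^-=0$ and $C^+[\frac12]=0$. Then $C=\sigma C$, so $C=C^+=2C$. By finite generation a power of $2$ kills $C$. Hence $C=0$.

The ring $B$ is Noetherian. The $B$-module $\cH$ is finitely generated, because it is generated by $p^n$ elements over the Laurent polynomial ring in the $z_i^{(p)}$. So $\cK$ is finitely generated too. By Propositions~\ref{minus} and \ref{plus}, the first paragraph applies to the cokernel of $\varphi:A\to\cK$. Thus $\varphi$ is surjective.

Since $\cK$ is free over $R$, we have $A\cong\ker\varphi\oplus\cK$ as $R$-modules. The same two propositions give $(\ker\varphi)^-=0$ and $(\ker\varphi)^+[\frac12]=0$. The kernel is finitely generated over $B$ by Lemma~\ref{derived}, so it is zero. Hence $A\cong\cK$, and $A_{\bar0}\cong K(G)$ by Proposition~\ref{basis}.
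\end{proof}

\begin{rem}
The $\Lambda$-module $\cE_1$ has rank $(p-1)n$. So any set of homogeneous generators of the $B$-algebra $\cK$ contains at least $(p-1)n$ odd elements. Theorem~\ref{thmp} uses $pn-1$.
\end{rem}

\section{Commutative presentations}\label{sec:comm}

We now remove the odd part from the statements. Let $\Xi$ consist of $\sigma$ and the generators $s_a$ of $T$ (for $p=0$) or of $T_p$ (for $p>2$). Let $B_0$ be $\Z[\pi]/(\pi^2-1)$ for $p=0$ and $\Lambda[\pi]/(\pi^2-1)$ for $p>2$. Let $\mathcal R$ consist of $\pi\sigma-\sigma$, $\sigma^2-1-\pi$, and the relations of Theorem~\ref{thm0} or Theorem~\ref{thmp}. Each element of $\mathcal R$ is a $B_0$-linear combination of words in $\Xi$ whose lengths have the same parity. We read a word $\xi_1\cdots\xi_{2l}$ as the monomial $Y_{\xi_1\xi_2}\cdots Y_{\xi_{2l-1}\xi_{2l}}$.

\begin{cor}
For $p\ne2$, the ring $K(Q(n))$ is the commutative $B_0$-algebra with generators $Y_{\xi\eta}$, for $\xi,\eta\in\Xi$, and relations
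\begin{gather*}
Y_{\xi\eta}=\pi Y_{\eta\xi},\qquad Y_{\xi\eta}Y_{\xi'\eta'}=\pi Y_{\xi\xi'}Y_{\eta\eta'},\\
\rho=0\quad(\rho\in\mathcal R\text{ even}),\qquad\xi\rho=0\quad(\rho\in\mathcal R\text{ odd},\ \xi\in\Xi).
\end{gather*}
Adding the relation $\pi=1$ gives the ring of characters $J(Q(n))$.
\end{cor}

\begin{proof}
Let $\widetilde T$ be the $B_0$-algebra generated by $\Xi$ subject to $\xi\eta=\pi\eta\xi$. We have proved that $\cK=\widetilde T/(\mathcal R)$. As a $B_0$-module, $\widetilde T$ is generated by the words, subject to the rule that exchanging two adjacent letters multiplies a word by $\pi$. In a word of even length, such an exchange takes place inside a pair or between two consecutive pairs. So the relations in the first line present $\widetilde T_{\bar0}$. Homogeneous elements of $\widetilde T$ commute up to a power of $\pi$. Hence the even part of the ideal $(\mathcal R)$ is generated by the elements in the second line.
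\end{proof}

Setting $\pi=1$ in Theorem~\ref{thm0} and tensoring with $\Q$, we see that the ring \eqref{reif} is generated by the $P_a=s_a/\sqrt2$. The quadratic relations eliminate the $P_a$ with even $a$. So \eqref{reif} is the polynomial ring $\Q[P_a:a\text{ odd}]$ modulo the elements $2^{-(n+1)/2}\pf{a_1,\dots,a_{n+1}}$. For even $n$, a change of generators gives a simpler form.

\begin{prop}
Let $p=0$ and $n=2r$. The ring \eqref{reif} is isomorphic to the quotient of $\Q[v_j:j\in\Z]$ by the maximal minors of the Hankel matrix $(v_{i+j})_{0\le i\le r,\ j\in\Z}$.
\end{prop}

\begin{proof}
Let $g_0(u)$ and $g_1(u)$ be the even and odd parts of $\prod_i(1+x_iu)$. The odd function $\tau=(F-1)/(F+1)=g_1/g_0$ vanishes at $0$ and at $\infty$. Write its two expansions as
\[
\sum_{j\ge0}\tau_ju^{2j+1}\qquad\text{and}\qquad-\sum_{j<0}\tau_ju^{2j+1}.
\]
Since $F=(1+\tau)/(1-\tau)$, the $\tau_j$ generate the same $\Q$-algebra as the $P_a$. So $v_j\mapsto\tau_j$ defines a surjection onto \eqref{reif}. Subtracting the two expansions gives $g_0(u)\sum_{j\in\Z}\tau_ju^{2j+1}=0$. This is a linear dependence among the $r+1$ rows of $(\tau_{i+j})$, so the minors lie in the kernel.

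For $m\ge r$, the maximal minors of the Hankel matrix with $r+1$ rows and entries $v_{-m},\dots,v_m$ generate a prime ideal of $\Q[v_{-m},\dots,v_m]$, and the quotient has dimension $2r$ \cite[Prop.~4.3]{E}. The ring \eqref{reif} contains all symmetric multiples of $\prod_{i<j}(x_i+x_j)$, so it has transcendence degree $2r$. For large $m$ the same is true of $\Q[\tau_{-m},\dots,\tau_m]$. A surjection between finitely generated $\Q$-domains of the same dimension is injective. Hence there are no further relations.
\end{proof}

\end{document}
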